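# Short proofs of two total colouring theorems for graphs of large maximum degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalal, McDonald and Shan proved that every $n$-vertex graph of maximum degree $\Delta$ has a total colouring with $\Delta+2\lceil n/(\Delta+1)\rceil$ colours, and that $\Delta+2$ colours suffice for large regular graphs with $\Delta\ge(1+\varepsilon)n/2$. We give short proofs of both theorems from one lemma on Vizing fans. The only outside result we need is Hoeffding's inequality. Our proof of the second theorem does not need regularity. Combined with the Hajnal–Szemerédi theorem, the method also improves the first bound to $\Delta+1+\lceil n/(\Delta+1)\rceil$.

## 1. Introduction

Graphs are finite and simple. Throughout, $G$ has $n\ge1$ vertices and maximum degree $\Delta$. A *total colouring* colours the vertices and edges so that adjacent or incident elements receive different colours. The least possible number of colours is $\chi_T(G)$. The Total Colouring Conjecture of Behzad [1] and Vizing [13] asserts that $\chi_T(G)\le\Delta+2$.

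We prove the following two theorems.

**Theorem 1.** *Every graph satisfies $\chi_T(G)\le\Delta+2\lceil n/(\Delta+1)\rceil$.*

**Theorem 2.** *For every $\varepsilon>0$ there is $n_0$ such that every graph with $n\ge n_0$ and $\Delta\ge(1+\varepsilon)n/2$ satisfies $\chi_T(G)\le\Delta+2$.*

### Previous results

Molloy and Reed [9] proved $\chi_T\le\Delta+10^{26}$ for large $\Delta$. Hind [7] proved $\chi_T\le\Delta+2\lceil n/\Delta\rceil+1$. Hilton and Hind [6] proved the conjecture for $\Delta\ge3n/4$.

Theorem 1 and the regular case of Theorem 2 are the main results of Dalal, McDonald and Shan [3]. They derive the first from the Hajnal–Szemerédi theorem and an edge-colouring lemma for hypergraphs. Their proof of the second is a five-step construction with a separate treatment of odd $n$. It uses the Hilton–Hind theorem, the Gallai–Edmonds structure of matchings, a vertex-partition lemma, two fan lemmas and two results on equalizing colour classes.

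Henderschedt, McDonald and Shan [5] extended that method to graphs of minimum degree at least $(1+\varepsilon)n/2$. Chen, Folz and Shan [2, Corollary 1.2] recently proved the conjecture for all large graphs with $\Delta\ge(n-1)/2$. They deduce this from their proof of the Conformability Conjecture for large graphs, which takes over forty pages and relies on a prescribed-palette theorem from another paper. Their result contains Theorem 2, and we do not reach their degree threshold.

### What is new

Our main contribution is the proofs. The common idea is to use two fans in succession. Call a colour *free* if no vertex is forbidden to see it on an edge. The first fan moves an uncoloured edge to a vertex that misses a free colour. The second fan, centred at that vertex, colours one more edge.

For Theorem 2, this argument reduces the problem to finding $n-1-\Delta$ edge-disjoint, almost perfect matchings that avoid prescribed pairs of vertices. Such matchings leave more than $\varepsilon n$ edges unused at each vertex of degree $\Delta$, so they are easy to find. We need no bipartition, no equalizing of colour classes, and no case distinction on parity or degree.

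For Theorem 1, the same argument gives an extension theorem.

**Theorem 3.** *Let $m\ge1$ and fix a palette of $\Delta+m+1$ colours. Suppose a proper vertex colouring of $G$ uses each colour at most $m$ times and leaves some colour unused. Then it extends to a total colouring from the same palette.*

This is strong enough that a few lines can replace the Hajnal–Szemerédi theorem in the proof of Theorem 1. If we use that theorem anyway, we get a better bound.

**Corollary 4.** *Every graph satisfies $\chi_T(G)\le\Delta+1+\lceil n/(\Delta+1)\rceil$. In particular, $\chi_T(G)\le\Delta+3$ whenever $\Delta\ge n/2-1$.*

To our knowledge, Theorem 3 and Corollary 4 are new.

### Borrowed ideas

Fans and shifts are due to Vizing [12], and we use the multifan form of [11], as does [3]. Encoding vertex colours by a matching in the complement and one extra vertex is a standard device; see [3, 5, 6]. Padding degrees with leaves is also used in [2]. Enlarging colour classes along short alternating paths appears in [10] and [3]. Setting aside a random subgraph for later use is a standard technique.

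## 2. Fans with forbidden colours

Let $H$ be a graph, fix a palette of $k$ colours, and let each vertex have a set of *forbidden* colours. A *partial colouring* is a proper colouring of some edges of $H$ in which no edge has a colour forbidden at either end. A vertex *misses* a colour if that colour is neither forbidden there nor used on an incident edge. An uncoloured edge is *ready* if its ends miss a common colour, so that it can be coloured at once.

We assume that $H$ has *slack* $m\ge1$, meaning that
$$\deg_H(w)+\#\{\text{colours forbidden at }w\}\le k-m\qquad\text{for every vertex }w.$$
Then every vertex misses at least $m$ colours, and each end of an uncoloured edge misses at least $m+1$.

We use two operations. Each yields a partial colouring with the same number of coloured edges.

**Shifts.** Let $uv$ be uncoloured. A *route at $u$* is a sequence $v=w_0,w_1,\dots,w_j$ of distinct neighbours of $u$, with $j\ge0$, such that $uw_i$ has a colour missed by $w_{i-1}$ for $1\le i\le j$. The *fan of $uv$ at $u$* is the set of vertices that lie on routes.

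To *shift to $w_j$*, give each $uw_{i-1}$ the old colour of $uw_i$ and leave $uw_j$ uncoloured. Afterwards $u$ and $w_j$ still miss every colour they missed before.

**Swaps.** Let $y$ miss $\beta$, and let $\alpha\ne\beta$. The *$\alpha\beta$-chain from $y$* is the component containing $y$ in the spanning subgraph formed by the edges coloured $\alpha$ or $\beta$. It is a path starting at $y$, possibly with no edges. Chains from distinct vertices have distinct last vertices.

The chain is *open* if neither $\alpha$ nor $\beta$ is forbidden at any of its vertices. Only its last vertex can violate this condition. An *$\alpha\beta$-swap* exchanges the two colours on an open chain. Afterwards $y$ misses $\alpha$.

**Lemma 5.** *Let $uv$ be uncoloured, and let $F$ be its fan at $u$.*

*(a) Suppose at most one colour is forbidden at $u$. Then either a shift at $u$ produces a ready edge, or some $m+1$ vertices of $F$ miss a common colour that $u$ does not miss.*

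*(b) Suppose $y\in F$ misses $\beta$ and the $\alpha\beta$-chain $P$ from $y$ is open. Then shifts at $u$ and $\alpha\beta$-swaps can produce an uncoloured edge $uw$ such that $w$ misses $\alpha$.*

*(c) In (b), suppose also that $u$ misses $\alpha$ and that a second vertex of $F$ misses $\beta$. Then shifts at $u$ and $\alpha\beta$-swaps can produce a ready edge.*

*Proof.* (a) If some $w\in F$ shares a missing colour with $u$, shift to $w$. Otherwise, each colour missed by a vertex of $F$ is forbidden at $u$ or appears on an edge $uw$. In the latter case $w\in F\setminus\{v\}$, by the definition of a route. So at most $|F|$ colours are missed in $F$. They are missed at least $m|F|+1$ times in total, so one of them is missed at least $m+1$ times.

If a vertex of $F$ misses $\alpha$, shifting to it proves both (b) and (c). Assume from now on that none does. Then no route uses an edge coloured $\alpha$, and every end of $P$ that lies in $F$ misses $\beta$.

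(b) Follow a route to $y$, and stop at the first vertex $w$ such that $w$ is an end of $P$ or $uw\in E(P)$. Shift to $w$. Among the edges coloured $\alpha$ or $\beta$, the only possible change is that $\beta$ moves from some $uw_i$ to $uw_{i-1}$. If this happens, then $w_{i-1}\notin P$, because it missed $\beta$ and is not an end of $P$.

- If $uw\in E(P)$, then $w$ now misses $\beta$, and its chain is the component of $P-uw$ containing $w$.
- Otherwise $w$ is an end of $P$ and misses $\beta$. Its chain is still $P$: if $\beta$ moved, it left an edge outside $P$, so $u\notin P$.

In both cases the chain from $w$ is contained in $P$, so it is open. Swap it.

(c) If $u\notin P$, then $u$ still misses $\alpha$ after the operations in (b), so $uw$ is ready.

Otherwise the ends of $P$ are $y$ and $u$. In the original colouring, take a shortest route among those ending at a vertex other than $y$ that misses $\beta$. Call its last vertex $y'$. If this route uses an edge $uw_i$ coloured $\beta$, then $w_{i-1}=y$ by minimality.

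Swap $P$. The $\beta$-edge at $u$ now has colour $\alpha$, and $y$ now misses $\alpha$, so the route is still a route. Both $u$ and $y'$ miss $\beta$. Shifting to $y'$ therefore produces a ready edge. ∎

With no forbidden colours and $k=\Delta(H)+1$, parts (a) and (c) prove Vizing's theorem: the edges of $H$ can be partitioned into $\Delta(H)+1$ matchings.

## 3. The bound for all graphs

*Proof of Theorem 3.* At each vertex of $G$, forbid its own colour. This gives slack $m$, and it suffices to colour all the edges. Let $\alpha$ be a colour used on no vertex. Take a partial colouring with as many coloured edges as possible, so that no shifts or swaps can produce a ready edge. Suppose an edge $uv$ is uncoloured.

By Lemma 5(a), some $m+1$ vertices of the fan at $u$ miss a common colour $\beta$. If $\beta\neq\alpha$, their $\alpha\beta$-chains have distinct last vertices. At most $m$ vertices forbid $\alpha$ or $\beta$, so one of these chains is open. By Lemma 5(b), or by a single shift if $\beta=\alpha$, we obtain an uncoloured edge with an end that misses $\alpha$.

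Repeat the argument with that end as the centre $u$. This time $\beta\ne\alpha$, since $u$ misses $\alpha$. Again one of the $m+1\ge2$ chains is open, and Lemma 5(c) produces a ready edge. This is a contradiction. ∎

*Proof of Theorem 1.* Put $c=\lceil n/(\Delta+1)\rceil$. Choose a proper vertex colouring with classes $V_1,\dots,V_{\Delta+2}$, possibly empty, that minimizes
$$\sum_i\max\{|V_i|-c,\,0\}.$$
Since $n<c(\Delta+2)$, some class $S$ has at most $c-1$ vertices.

Suppose some class $T$ has at least $2c$ vertices. Move each vertex of $S$ to one of the other $\Delta+1$ classes in which it has no neighbour. This raises the sum by at most $c-1$. Then move $c$ vertices of $T$ to the emptied class. This lowers the sum by $c$, a contradiction.

Hence every class has at most $2c-1$ vertices. In a palette of $\Delta+2c$ colours, some colour is unused: this is clear if $c\ge2$, and if $c=1$ then $S$ is empty. Apply Theorem 3 with $m=2c-1$. ∎

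*Proof of Corollary 4.* The Hajnal–Szemerédi theorem [4] states that $G$ has a proper $(\Delta+1)$-colouring whose class sizes differ by at most one. Apply Theorem 3 to it with $m=\lceil n/(\Delta+1)\rceil$. ∎

## 4. Proof of Theorem 2

Fix $\varepsilon>0$, let $n$ be large, and let $\Delta\ge(1+\varepsilon)n/2$. Put
$$V=V(G),\qquad p=n-1-\Delta,\qquad d=\Delta-p.$$
Then $p<n/2$ and $d>\varepsilon n$.

The complement of $G$ has minimum degree $p$, so it has a matching with $p$ edges. Indeed, if a maximum matching were smaller, two uncovered vertices would send at least $2p$ edges to it. One matching edge would receive at least three of these and could be replaced by two of them.

Fix disjoint pairs $S_1,\dots,S_p$ of vertices that are nonadjacent in $G$. Let $U$ be the set of the remaining $n-2p=d+1$ vertices.

Form $G^+$ by attaching $\Delta-\deg_G(v)$ new pendant vertices, called *leaves*, to each $v\in V$. Every vertex of $V$ has degree $\Delta$ in $G^+$. If $G$ is regular, as in [3], then $G^+=G$ and every mention of leaves below can be ignored.

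Theorem 2 follows from the next two lemmas.

**Lemma 6.** *Suppose $G^+$ has edge-disjoint matchings $M_1,\dots,M_p$ such that each $M_i$ covers no vertex of $S_i$ and all but at most one vertex of $V\setminus S_i$. Then $\chi_T(G)\le\Delta+2$.*

*Proof.* Form $H$ from $G^+$ by adding a vertex $z$ adjacent to all of $U$. Use the palette $\{1,\dots,\Delta+2\}$. Call the colours $1,\dots,p$ *reserved* and the others *free*. Forbid colour $i$ at both vertices of $S_i$, and forbid all reserved colours at $z$. At each vertex of $V\cup\{z\}$, the degree and the number of forbidden colours add up to $\Delta+1$. So $H$ has slack $1$.

It suffices to colour all edges of $H$. We can then give the vertices of $S_i$ colour $i$, and give each $v\in U$ the colour of $vz$. The vertices of $U$ receive distinct free colours, so this is a total colouring of $G$.

Call a partial colouring *tight* if each reserved colour is missed by at most one vertex of $V$. Giving each $M_i$ colour $i$ yields a tight colouring. Call a tight colouring *optimal* if it has as many coloured edges as possible. Colouring a ready edge preserves tightness, so an optimal colouring has no ready edge.

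Swaps of two free colours clearly preserve optimality. We claim that shifts at a vertex $u\in V$ do too. When a shift moves a reserved colour from $uw_i$ to $uw_{i-1}$, that colour becomes missing at $w_i$ instead of $w_{i-1}$. Since $z$ misses no reserved colour, this preserves tightness provided $w_{i-1}$ is not a leaf. But in an optimal colouring no route at $u$ contains a leaf. Otherwise, shifting to the first leaf on the route would give an optimal colouring with a ready edge, since that leaf would miss every colour. This proves the claim.

Now suppose an optimal colouring has an uncoloured edge. This edge has an end $u\in V$. By Lemma 5(a), two vertices of the fan at $u$ miss a common colour $\alpha$. They lie in $V\cup\{z\}$, so $\alpha$ is free, by tightness. At least one of them, say $y$, lies in $V$. Shift to $y$.

The edge $yu$ is now uncoloured, and $y$ misses $\alpha$. By the same reasoning, two vertices of the fan of $yu$ at $y$ miss a common free colour $\beta\ne\alpha$. Free colours are forbidden nowhere, so every $\alpha\beta$-chain is open. Lemma 5(c), applied at $y$, gives an optimal colouring with a ready edge. This is a contradiction. ∎

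**Lemma 7.** *If $n$ is large enough in terms of $\varepsilon$, the matchings required in Lemma 6 exist.*

*Proof.* Constants in $O(\cdot)$ depend only on $\varepsilon$. For an edge set $R$ and sets $A,B\subseteq V$, let $e_R(A,B)$ count the pairs $(a,b)\in A\times B$ with $ab\in R$.

**Step 1: set aside random edges.** Let $q=d/\Delta$, so $\varepsilon<q\le1$. Put each edge of $G^+$ into $R$ independently with probability $q$. With positive probability,
$$|\deg_R(v)-d|\le n^{2/3}\quad\text{for all }v\in V,\tag{1}$$
$$e_R(A,B)\le q|A||B|+n^{5/3}\quad\text{for all }A,B\subseteq V.\tag{2}$$

To see this, use Hoeffding's inequality [8]: a sum of at most $s$ independent variables with values in $[0,2]$ differs from its mean by more than $t$ with probability at most $2e^{-t^2/(2s)}$. Take $s=n$ for (1) and $s=n^2$ for (2). The total failure probability is at most
$$2n\,e^{-n^{1/3}/2}+2\cdot4^n e^{-n^{4/3}/2}<1.$$
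Fix $R$ satisfying (1) and (2).

**Step 2: choose matchings and improve them greedily.** By (1) and Vizing's theorem, the edges of $G^+-R$ split into $p+\lfloor n^{2/3}\rfloor+1$ matchings, some possibly empty. Each has at most $n$ edges, since every edge meets $V$. Keep any $p$ of them as $M_1,\dots,M_p$, and delete from each $M_i$ the at most two edges that meet $S_i$.

At every stage, let $L$ be the set of edges of $G^+$ that lie in none of the current $M_i$. Initially
$$|L\setminus R|=O(n^{5/3}).\tag{3}$$
A vertex $v\in V$ is covered by $\Delta-\deg_L(v)$ of the $p$ matchings, so it is uncovered by exactly $\deg_L(v)-d$ of them. In particular, at every stage,
$$\deg_L(v)\ge d\quad\text{for all }v\in V.\tag{4}$$
By (1) and (3), there are initially $O(n^{5/3})$ pairs $(v,i)$ with $v\in V$ uncovered by $M_i$.

An *improving path* for $M_i$ is a path in $G^+-S_i$ that

- has at most seven edges, alternately in $L$ and in $M_i$;
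- starts at a vertex of $V$ uncovered by $M_i$; and
- ends at another vertex uncovered by $M_i$, or at a leaf.

Exchanging edges along such a path makes $M_i$ cover more vertices of $V$ and puts at most three edges into $L$. The matchings remain edge-disjoint, and $M_i$ still avoids $S_i$.

Make such exchanges until no $M_i$ has an improving path. There are $O(n^{5/3})$ exchanges, so (3) still holds at the end.

**Step 3: the final matchings work.** Suppose that $M_i$ leaves two vertices $x,y\in V\setminus S_i$ uncovered. Put $h=\lceil\varepsilon n/10\rceil$.

There is no improving path of length one or two. So every $L$-neighbour of $x$ or $y$ outside $S_i$ lies on an edge of $M_i$ with both ends in $V$. By (4), each of $x$ and $y$ has $L$-neighbours on at least $(d-2)/2\ge2h$ such edges. We can therefore choose $2h$ distinct edges
$$a_1a_1',\dots,a_ha_h',\quad b_1b_1',\dots,b_hb_h'$$
of $M_i$, all inside $V$, with $xa_j'\in L$ and $yb_j'\in L$ for every $j$. Let $A=\{a_1,\dots,a_h\}$ and $B=\{b_1,\dots,b_h\}$. Let $Z$ consist of the ends of these $2h$ edges together with $x$, $y$ and $S_i$, so that $|Z|=4h+4$.

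Let $N$ be the set of vertices with an $L$-neighbour in $A$. It contains no leaf, since a leaf would end an improving path of length three. Hence $N\subseteq V$, and (2)–(4) give
$$dh\le e_L(A,N)\le e_R(A,N)+2|L\setminus R|\le qh|N|+O(n^{5/3}).$$
Dividing by $qh\ge\varepsilon^2n/10$ yields $|N|\ge\Delta-O(n^{2/3})$. So the set $X=N\setminus Z$ satisfies
$$|X|\ge\frac{(1+\varepsilon)n}{2}-\frac{4\varepsilon n}{10}-O(n^{2/3})>\frac n2.$$
In the same way, the set $Y$ of vertices of $V\setminus Z$ with an $L$-neighbour in $B$ has more than $n/2$ elements.

There is no improving path of length three or four, so $M_i$ matches every vertex of $X$ to a vertex of $V$. These partners form a subset of $V$ of size greater than $n/2$, which must meet $Y$. Thus there is an edge $ww'\in M_i$ with $w\in X$ and $w'\in Y$.

Choose $j$ and $\ell$ with $a_jw\in L$ and $b_\ell w'\in L$. Since $w,w'\notin Z$, the eight vertices
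$$x,\ a_j',\ a_j,\ w,\ w',\ b_\ell,\ b_\ell',\ y$$
are distinct. In this order they form an improving path, a contradiction. ∎

This completes the proof of Theorem 2.
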